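\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\bt{\mathbf t}
\def\be{\mathbf e}
\def\cP{\mathcal P}
\def\wt{\widetilde}

\begin{document}
\begin{center}
\textbf{\large Lie superalgebras with odd reflections from counting dyons\\[5pt]
in $\mathcal N=4$ type II orbifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract:} We construct Lie superalgebras for the quarter BPS dyons of the $\BZ_N$-orbifolds ($N=2,3,4$) of type II string theory on a six-torus, a problem left open by Govindarajan, Jatkar and Gopala Krishna. The relevant Siegel modular forms have poles. We show that this excludes every BKM superalgebra compatible with wall-crossing, of any rank, even if odd real simple roots are allowed. We then obtain the forms (for $N=2$, the square root) as specialized superdenominators of contragredient Lie superalgebras with isotropic odd simple roots. Zeros correspond to Weyl reflections and poles to odd reflections. We give all the simple roots and prove the denominator identities. For the twisted dyons we find a single BKM superalgebra for each $N$.

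\tableofcontents

\section{Introduction}

Exact counting formulae for quarter BPS dyons are known in many four-dimensional $\mathcal N=4$ string theories \cite{DVV,JS,DJS1,DJS2}. The degeneracies are Fourier coefficients of the inverse of a genus-two Siegel modular form, and they jump across walls of marginal stability \cite{Sen}. For the heterotic string on $T^6$ and its CHL orbifolds of order at most four, the square root of the modular form is the superdenominator of a Borcherds-Kac-Moody (BKM) superalgebra. The walls are those of its Weyl chambers \cite{GN,CV,CD,GK}.

Govindarajan, Jatkar and Gopala Krishna \cite{GJK} looked for this structure in the type II orbifolds with $N=2,3,4$. They wrote two modular forms, $\Psi$ and $\wt\Psi$, as quotients of CHL forms. For $\Psi$ they found a BKM superalgebra when $N=2$, and indications of a product of at least two denominators when $N=3,4$. For $\wt\Psi$, which counts the dyons of the orbifold itself, they left the problem open in all three cases. The difficulty is that $\wt\Psi$ has poles. For $N=2$ they suggested an algebra with four even real simple roots and an odd one that accounts for the pole.

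To our knowledge the problem has remained open. Later work treated twisted CHL dyons \cite{GS} and met a related form for which the Borcherds correction does not suffice \cite{GSV}. Sun, Wang and Williams \cite{SWW} recently classified the singular weight products on lattices $2U\oplus L$ and attached BKM superalgebras to them. Some of these have odd real roots, but all the products are holomorphic.

In this paper we solve the problem for $N=2,3,4$. Odd real roots of a BKM superalgebra cannot produce the poles. What does produce them is an \emph{isotropic} odd root, which lives in a Cartan subalgebra with one extra negative direction. The resulting algebras are contragredient, that is, defined by Chevalley generators and a symmetric Cartan matrix, but some off-diagonal entries are positive.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$N$ & form & rank & subalgebra where poles meet a cusp\\\hline
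$2$ & $\wt\Psi^{1/2}$ & $4$ & $osp(4|2)^{(2)}$\\\hline
$3,4$ & $\wt\Psi$ & $5$ & $osp(4|2)^{(1)}$\\\hline
\end{tabular}
\end{center}

\noindent The main results are the identities \eqref{id2} and \eqref{id34}. The roots of spacelike degree match the zeros and poles with no cancellations, and the Weyl group contains the reflections in all walls of marginal stability.

The idea of reading simple roots from Fourier coefficients is that of Borcherds and of Gritsenko and Nikulin \cite{GN}. Our identities are indefinite analogues of the affine identities of Kac and Wakimoto \cite{KW}, Gorelik and Reif \cite{GR}, and Reif \cite{Reif}. As in those works, the proofs combine the Casimir operator with Weyl symmetry.

Section 2 recalls the product formula and establishes the properties of its exponents. Section 3 proves the obstruction and introduces the larger class of algebras. In section 4 we construct the algebras, and section 5 contains some closing remarks.

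\section{Dyons in type II orbifolds}

\subsection{The product formula}

Let $N\in\{2,3,4\}$ and $\omega=e^{2\pi i/N}$. The orbifold of $T^4\times S^1\times\wt S^1$ combines a shift of order $N$ along $S^1$ with an automorphism $\tilde g$ of $T^4$ with eigenvalues $\omega^{\pm1}$. With $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$ and $v=e^{2\pi iu}$, put
\begin{align}\label{chi}
\chi(\tau,z;u)&=\frac{\vartheta_1(\tau,u+z)\,\vartheta_1(\tau,u-z)}{\vartheta_1(\tau,u)^2}\nonumber\\
&=\prod_{n\ge0}\frac{(1-q^nvy)(1-q^nvy^{-1})}{(1-q^nv)^2}
\prod_{n\ge1}\frac{(1-q^nv^{-1}y)(1-q^nv^{-1}y^{-1})}{(1-q^nv^{-1})^2}\ .
\end{align}
This is even and elliptic in $u$, and even of index one in $z$. The twisted elliptic genera of $T^4$ are \cite{DJS1,Volpato}
\begin{equation}\label{genera}
F^{(0,0)}=0\ ,\qquad F^{(r,s)}=\frac{n_{r,s}}{N}\,\chi\Big(\tau,z;\frac{r\tau+s}{N}\Big)\quad\text{otherwise}\ .
\end{equation}
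Here $r,s$ are taken modulo $N$, and $n_{r,s}$ is the number of points fixed by $\tilde g^r$ and $\tilde g^s$. It equals $16$, $9$ or $4$ when they generate a group of order $2$, $3$ or $4$.

\medskip\noindent\textbf{Remark:} Symplectic automorphisms of K3 of orders $4$ and $2$ have $4$ and $8$ fixed points, and each point contributes the same function $\chi$ to the twisted genus. Comparison with \eqref{genera} gives the relation between the $N=4$ type II and CHL genera conjectured in \cite{GJK}.
\medskip

We shall need a second elliptic variable $y'=e^{2\pi iz'}$. Let $V=\BR^4$, with vectors $\lambda=(k,l,j,m)$ and
\[
\lambda^2=j^2+m^2-4kl\ ,\qquad e^\lambda=p^kq^ly^jy'^m\ ,\qquad p=e^{2\pi i\sigma}\ .
\]
Let $\Lambda=\frac1N\BZ\times\BZ^3$ and $\be=(0,0,0,1)$. Let $V^+$ be the closed cone $\lambda^2\le0$, $k,l\ge0$. We call $\lambda$ \emph{integral} if $\lambda\in\BZ^4$. The physical charges lie in $V_0=\be^\perp$, where we omit the last coordinate. Put
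\[
\alpha_1=(0,0,-1)\ ,\quad\alpha_2=(1,0,1)\ ,\quad\beta=(0,1,1)\ ,\quad\rho_0=(1,1,1)\ .
\]
The dyon partition function is $1/\wt\Psi$ where, up to a constant \cite[eq.~(1.10)]{DJS2},
\begin{equation}\label{psi}
\wt\Psi=e^{\beta}\prod_{\lambda\in\Lambda\cap V_0,\ \lambda>0}(1-e^\lambda)^{\bar c(\lambda)}\ .
\end{equation}
Here $\bar c(k,l,j)$ is the coefficient of $q^{kl}y^j$ in $\sum_s\omega^{-ls}F^{(Nk,s)}$. The condition $\lambda>0$ means $k,l\ge0$, with $j<0$ if $k=l=0$.

\subsection{A refinement of the exponents}

We lift the genera to two variables, as in Gritsenko's lift of the Igusa form to the lattice $D_2$ \cite{Gri}. Define
\[
\phi_{r,s}=n_{r,s}\,\chi\Big(\tau,z;\frac{r\tau+s}N\Big)\chi\Big(\tau,z';\frac{r\tau+s}N\Big)\ ,\qquad
\phi_{0,0}=E_4(\tau)\,\varphi(\tau,z)\varphi(\tau,z')\ ,
\]
where $\varphi=y-2+y^{-1}+O(q)$ is the weak Jacobi form of weight $-2$ and index one. Let $c(\lambda)$, for $\lambda\in\Lambda$, be the coefficient of $q^{kl}y^jy'^m$ in $\frac1N\sum_s\omega^{-ls}\phi_{Nk,s}$. Setting $z'=0$ gives $\bar c(\lambda)=\sum_mc(\lambda+m\be)$.

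Call an integral vector a \emph{mirror} if $\lambda^2=2$ and $l\equiv0$, and \emph{polar} if $\lambda^2=1$ and $l\equiv\pm1$ modulo $N$. The exponents have three properties.
\begin{enumerate}
\item[(P1)] The $c(\lambda)$ are integers, $c(-\lambda)=c(\lambda)$, and $c$ is invariant under the reflection $s_\alpha$ in any mirror $\alpha$.
\item[(P2)] If $\lambda^2>0$, then $c(\lambda)=1$ for mirrors, $c(\lambda)=-1$ for polar vectors ($-2$ if $N=2$), and $c(\lambda)=0$ otherwise.
\item[(P3)] If $\gamma$ is polar, then $\sum_{i\in\BZ}c(\lambda+i\gamma)=0$ for every $\lambda\in\Lambda$.
\end{enumerate}

To see (P1), note that for $r\ne0$ the function $s\mapsto n_{r,s}$ is a permutation character, so integrality follows from \eqref{chi}. For $r=0$ we have $n_{0,s}=(2-\omega^s-\omega^{-s})^2$. Thus $\phi_{0,s}$ is the value at $v=\omega^s$ of one $q$-series with coefficients in $\BZ[v^{\pm1},y^{\pm1},y'^{\pm1}]$, apart from the factor $E_4\equiv1\bmod N$ at $s=0$. Evenness follows from $\phi_{-r,-s}=\phi_{r,s}$. Since the $\phi_{r,s}$ are symmetric in $z,z'$ and of index one in each, $c(\lambda)$ depends only on $\lambda^2$, $k\bmod1$, $l\bmod N$ and the unordered pair $\{j,m\}\bmod 2$. A mirror has $j,m$ odd, and its reflection preserves these data.

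For (P2), the index one property reduces us to terms $q^ny^jy'^m$ with $j,m\in\{0,1\}$ and $4n<j+m$. If $r\ne0$, each factor of $y$ or $y'$ in \eqref{chi} comes with at least $q^{1/N}$, so no such term occurs because $N\le4$. If $r=0$, we read the result from the $q^0$ term
\[
(y+y^{-1}-\omega^s-\omega^{-s})(y'+y'^{-1}-\omega^s-\omega^{-s})\ .
\]

For (P3) we may assume by symmetry that $\gamma$ has $j$ odd and $l\equiv1$. Let $d_a(n,j,m)$ be the coefficient of $q^ny^jy'^m$ in $\frac1N\sum_s\omega^{-as}\phi_{Nk,s}$. The integer $j_0=(\lambda,\gamma)+2k$ has the parity of $j$. Define $n_0$ by $j_0^2+m^2-4n_0=\lambda^2$. Comparing norms and parities gives
\[
c(\lambda+i\gamma)=d_{l+i}(n_0+ik,\,j_0+i,\,m)\ .
\]
Each $\phi_{Nk,s}$ vanishes at $y=\omega^{-s}q^{-k}$. The Fourier transform in $s$ of this statement says that the sum of the right-hand side over $i$ is zero.

\subsection{Zeros, poles and walls}

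The integral vectors of norm one in $V_0$ are the normals to the edges of the Farey tessellation of the hyperbolic plane. The ordering in \eqref{psi} is that of the triangle bounded by $\alpha_1,\alpha_2,\beta$, which contains $\rho_0$. Those with $l\equiv0\bmod N$ define the walls of marginal stability \cite{Sen,CD}, and we call them \emph{wall vectors}.

A wall vector $\alpha$ gives two orthogonal mirrors $\alpha\pm\be$, and $s_{\alpha+\be}s_{\alpha-\be}$ acts on $V_0$ as the reflection in $\alpha$. Hence $\bar c$ is invariant under these reflections. By (P2), among spacelike vectors $\bar c$ is $2$ on wall vectors, agrees with $c$ on polar vectors, and vanishes elsewhere. In particular $\wt\Psi$ has a pole at $e^\beta=1$, as found in \cite{DJS2}.

\section{Beyond BKM superalgebras}

\subsection{An obstruction}

A BKM superalgebra \cite{Ray} has a real symmetric Cartan matrix with $a_{ij}\le0$ for $i\ne j$. If $a_{ii}>0$, then $2a_{ij}/a_{ii}$ is an integer, which is even when $i$ is odd. Consider one of any rank, with a linear map $\pi$ from its root lattice to $V_0$. Suppose that the height $-(\pi\xi,\rho_0)$ is positive on positive roots $\xi$, with finitely many roots, counted with multiplicity, below any bound. Suppose also that one of the following holds:
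\begin{enumerate}
\item[(i)] some element of the Weyl group induces, through $\pi$, the reflection in the wall vector $(0,N,1)$;
\item[(ii)] $\pi$ preserves the bilinear form up to a positive factor, as it does for the rank three algebras of \cite{GJK}.
\end{enumerate}
\emph{Then neither the denominator nor the superdenominator specializes under $\pi$ to $(e^{-\beta}\wt\Psi)^\kappa$ for any $\kappa>0$.}

Assume that one of them does. Let $I$ be the set of positive roots mapped to the ray $\BR_{>0}\beta$. Comparing logarithms along this ray, we see that the factors indexed by $I$ multiply to $(1-e^\beta)^{\kappa\bar c(\beta)}$. This is an infinite series, since $\bar c(\beta)<0$.

Some Weyl group element makes every root in $I$ negative. In case (i) this is because the reflection sends $\beta$ to $(0,1-2N,-1)$. In case (ii) a root in $I$ has positive norm. Repeated simple reflections lower it to a real simple root or its double, so its own reflection is in the Weyl group, and that reflection reverses the ray.

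A simple reflection makes only its root, and possibly twice that root, negative. So $I$ is a finite set of real roots. An even one contributes $1-e^{\pi\xi}$. An odd one and its double contribute
\[
\frac{1-e^{2\pi\xi}}{1\mp e^{\pi\xi}}=1\pm e^{\pi\xi}\ .
\]
The product is therefore a finite sum, which is a contradiction.

\subsection{Contragredient superalgebras}

Let $\mathfrak h$ be a vector space with a nondegenerate symmetric form; its dimension is the rank. Let $\Pi$ be a family of nonzero vectors in $\mathfrak h$ with assigned parities, repetitions being allowed. Take generators $\mathfrak h$ and $X^\pm_\eta$ ($\eta\in\Pi$), with $\mathfrak h$ abelian and
\[
[H,X_\eta^\pm]=\pm(\eta,H)X^\pm_\eta\ ,\qquad[X^+_\eta,X^-_{\eta'}]=\delta_{\eta\eta'}\,\eta\ .
\]
This algebra is graded by the free abelian group on $\Pi$. The \emph{contragredient superalgebra} $\mathfrak g(\Pi)$ is its quotient by the largest graded ideal that meets $\mathfrak h$ trivially. Its superdenominator is
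\[
R=\prod_{\xi>0}(1-e^\xi)^{\operatorname{sdim}\mathfrak g_\xi}\ .
\]
Roots are taken in the free group, and exponents are then mapped to $\mathfrak h$. Root spaces supported on a subfamily depend only on that subfamily, so the following standard facts \cite{Kac,KW,Ser} hold for infinite $\Pi$ as well.
\begin{enumerate}
\item[(A)] If $\nu=\sum k_\eta\eta$ occurs in the expansion of $R$, then $\nu^2=\sum k_\eta\eta^2$. This is the Casimir condition for the trivial module.
\item[(B)] Let $\alpha\in\Pi$ be even with $\alpha^2>0$, and suppose $2(\eta,\alpha)/\alpha^2\in\BZ_{\le0}$ for all other $\eta\in\Pi$. Then $s_\alpha$ permutes the positive roots other than $\alpha$, preserving parities and multiplicities.
\item[(C)] Let $\gamma\in\Pi$ be odd and isotropic. Replace $\gamma$ by $-\gamma$, and each $\eta$ with $(\eta,\gamma)\ne0$ by $\eta+\gamma$. This \emph{odd reflection} gives a new set of simple roots for the same algebra. Only $\gamma$ changes sign.
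\item[(D)] For such a $\gamma$, the superdimensions along a string $\xi+\BZ\gamma$ with $(\xi,\gamma)\ne0$ sum to zero. Indeed $\operatorname{ad}X_\gamma^+$ squares to zero and is acyclic on the string.
\end{enumerate}

\section{Lie superalgebras in type II orbifolds}

We adjoin to $V$ an orthogonal vector $\bt$ with $\bt^2=-1$. A polar vector becomes isotropic when $\pm\bt$ is added to it. The projection of a root to $V$ is called its \emph{degree}, and heights depend only on the degree. We also fix a transcendental real number $T$, which drops out on setting $e^{\bt}=1$.

In each case there will be a Weyl chamber $\cP\subset V$. A vector is \emph{dominant} if its degree lies in $\cP$, and \emph{strictly dominant} if its product with every wall of $\cP$ is negative. A simple root of \emph{weight} $f\in\BZ$ means $|f|$ copies of that root, even if $f<0$ and odd if $f>0$. It contributes $f$ to the corresponding coefficient of $R$.

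\subsection{The algebra for $N=2$}

Here $\bar c$ is even by \eqref{genera}, and we consider, as in \cite{GJK},
\[
\wt\Xi=\wt\Psi^{1/2}=\sum_\lambda f(\lambda)e^\lambda\ .
\]
Put $\alpha_{i+2}=\alpha_i+2\beta$ and $\delta_i=\alpha_i+\beta$ for $i=1,2$. The chamber of marginal stability $\cP\subset V_0\cap V^+$ is the ideal square with walls $\alpha_1,\dots,\alpha_4$. Its diagonal $\beta^\perp$ joins the cusps $\delta_1$ and $\delta_2$. Let $W$ be generated by the four reflections $s_i=s_{\alpha_i}$. We use the height $h=-(\,\cdot\,,\delta_1+\delta_2)$, so that $h(\beta)=0$ and $h(\alpha_i)=2$.

Let $\mathfrak h$ be the complexification of $V_0\oplus\BR\bt$, and put $\hat\beta=\beta+\bt$. The algebra $\wt{\mathfrak g}_2$ has the following simple roots:
\begin{enumerate}
\item[I.] the even roots $\alpha_1,\alpha_2$ and the odd roots $\hat\beta$, $\alpha_3-\hat\beta$, $\alpha_4-\hat\beta$;
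\item[II.] the odd roots $2n\delta_i$, for $i=1,2$ and $n=1,3,5,\dots$;
\item[III.] the roots $\lambda-\frac12\hat\beta+T\bt$ with weight $f(\lambda)$, for strictly dominant $\lambda\in\frac12\beta+(\Lambda\cap V_0)$.
\end{enumerate}
All of these except $\hat\beta$ have positive height, and $(\operatorname{ad}X^+_{\hat\beta})^2=0$. So there are finitely many positive roots below any height. We claim that
\begin{equation}\label{id2}
\boxed{\ e^{\hat\beta/2}R=\sum_{w\in W}\det(w)\,w\Big(\frac{e^{\hat\beta/2}}{1-e^{\hat\beta}}+\sum_\lambda f(\lambda)e^{\lambda+T\bt}\Big)\ ,\qquad e^{\hat\beta/2}R\,\Big|_{e^{\bt}=1}=\wt\Xi\ .}
\end{equation}
The inner sum runs over strictly dominant $\lambda$. The terms with $w\ne1$ are expanded towards increasing height.

\subsubsection*{Reduction to dominant terms}

Call a series \emph{admissible} if it satisfies two conditions.
\begin{itemize}
\item It equals $e^{\hat\beta/2}/(1-e^{\hat\beta})$ plus a series with finitely many terms below any height.
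\item Its expansion in $e^{\hat\beta}$ is anti-invariant under $s_1,s_2$, and its expansion in $e^{-\hat\beta}$ is anti-invariant under $s_3,s_4$.
\end{itemize}
The difference of two admissible series is anti-invariant under $W$. If it is nonzero, its terms of lowest height are strictly dominant. So an admissible series is determined by its strictly dominant terms. The same holds after setting $e^{\bt}=1$.

The reflection $s_i$ permutes the Farey normals other than $\alpha_i$ that are positive for the triangle of $\cP$ adjacent to $\alpha_i$. Moreover $w\beta\ne\pm\beta$ for $w\neq1$, since the diagonal lies inside $\cP$. Hence the sum in \eqref{id2} is admissible. So is $\wt\Xi$: its anti-invariance follows from the invariance of $\bar c$, and (P3) shows that $(1-e^\beta)e^{-\beta/2}\,\wt\Xi$ equals one at $e^\beta=1$. Both have strictly dominant coefficients $f(\lambda)$, so the sum specializes to $\wt\Xi$. It remains to treat $e^{\hat\beta/2}R$.

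\subsubsection*{The superdenominator}

Fact (B) applies to $\alpha_1$ and $\alpha_2$. For roots of type III this is because $2(\lambda,\alpha_i)$ is a negative odd integer. The odd reflection in $\hat\beta$ produces the same list with $\hat\beta$ replaced by $-\hat\beta$ and $\alpha_i$ exchanged with $\alpha_{i+2}$. So (B) then applies to $\alpha_3$ and $\alpha_4$. This gives the required anti-invariance.

Let $\nu$ occur in $R$ and contain $n$ roots of type III. Condition (A) is a polynomial identity in $T$, and its $T^2$ term gives $n^2=n$. Roots $\eta$ of types I and II satisfy $\eta^2=-(\hat\beta,\eta)$. There are thus two kinds of exponents in $e^{\hat\beta/2}R$.
\begin{itemize}
\item If $n=0$, the exponent $\nu+\frac12\hat\beta$ is null. Its $\bt$-component is in $\frac12+\BZ$, so its degree is spacelike and it is not dominant.
\item If $n=1$, the exponent is $\lambda+\nu_0+T\bt$, where $\nu_0$ is a sum of roots of types I and II. Condition (A) says that $\nu_0$ has no $\bt$-component and that $(\nu_0,2\lambda+\nu_0)=0$. Thus $\nu_0$ is a sum of the $\alpha_i$. If the exponent is dominant, then $2\lambda+\nu_0$ is strictly dominant, which forces $\nu_0=0$.
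\end{itemize}
So the dominant terms are exactly $f(\lambda)e^{\lambda+T\bt}$.

Finally we show that $R'=(1-e^{\hat\beta})R$ equals one at $e^{\hat\beta}=1$. If a class $\nu+\BZ\hat\beta$ survives in this specialization, then $\nu+i\hat\beta$ occurs in $R$ for all large $i$. This is possible only for $n=0$, and then $\nu^2=(\nu,\hat\beta)=0$. The representative of the class in $V_0$ is null and orthogonal to $\beta$, so it is a multiple of some $\delta_i$.

All simple roots have non-positive product with $\delta_i$, so only those orthogonal to $\delta_i$ contribute to this class. They are the roots of type II at $\delta_i$, together with $\alpha_i$, $\hat\beta$ and $\alpha_{i+2}-\hat\beta$. The last three have the Cartan matrix of $osp(4|2)^{(2)}$, with null root $D=2\delta_i$ \cite{vdL}. At even multiples of $D$ this algebra contains $osp(3|2)$, and at odd multiples its module $\mathbb C^{3|2}$.

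The only strings orthogonal to $\hat\beta$ are therefore $aD+\BZ\hat\beta$. Their total superdimension is $2-2=0$ for even $a$. For odd $a$ it is $1-1=0$, once the root of type II is included. The other strings drop out by (D). Hence $e^{\hat\beta/2}R$ is admissible, and \eqref{id2} follows.

\subsubsection*{The roots of spacelike degree}

A positive root that is not $W$-conjugate to $\pm\alpha_i$ or $\pm\hat\beta$ stays positive under $W$. Its lowest conjugate is dominant, so its degree lies in $V^+$. Thus the roots of spacelike degree are even over wall vectors and odd over polar vectors. No cancellation can occur, and by \eqref{id2} each such vector carries exactly one root, of multiplicity one.

The five vectors suggested in \cite{GJK} are therefore all degrees of roots. However, the odd root is isotropic, and only two of the four even roots are simple at a time.

\subsection{The Weyl chamber for $N=3,4$}

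Now $\wt\Psi$ has double zeros and simple poles, so no square root is available. We use the variable $y'$ to split each double zero into two mirrors. The role of the diagonal is played by a right-angled ideal polyhedron in hyperbolic three-space.

Put $\varsigma=(1,N,N,0)$. We define polar vectors $\gamma(a,b)$ for integers $a,b$ with $a+b$ even, and null vectors $Y(a,b)\in V^+$ for all real $a,b$. Below, $\Delta a$ and $\Delta b$ are the differences of the arguments in an inner product.

\subsubsection*{$N=4$}
Set
\[
\gamma(a,b)=(0,2a-1,a-1,b)+\tfrac14\big((a-1)^2+b^2-1\big)\varsigma\ ,\qquad Y(a,b)=\gamma(a,b)+\tfrac14\varsigma\ .
\]
Then
\[
(\gamma,\gamma')=1-\tfrac12(\Delta a^2+\Delta b^2)\ ,\qquad(\gamma,Y)=\tfrac12(1-\Delta a^2-\Delta b^2)\ .
\]
The only null ray of $V^+$ missed by $Y$ is that of $\varsigma$. We call it the \emph{limit ray}.

\subsubsection*{$N=3$}
Here $a$ is taken modulo $6$. Let $\gamma(0,0)$, $\gamma(2,0)$, $\gamma(4,0)$ be $(0,-1,-1)$, $(0,2,1)$, $(1,2,3)$. They sum to $\varsigma$ and, with $\be$, form a basis of $\BZ^4$. The map
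\[
U:\quad\gamma(a,0)\mapsto\varsigma-\gamma(a,0)+\be\ ,\qquad\be\mapsto\varsigma+2\be
\]
is an isometry of $\BZ^4$ that reverses the sign of $l\bmod3$. Define $\gamma(a+3,b+1)=U\gamma(a,b)$. Let $\cosh\theta=2$, and let $E(a)$ be the unit vector at angle $\pi a/3$ in the plane $\{\varsigma,\be\}^\perp$. With the axes suitably chosen,
\[
\gamma(a,b)=\tfrac1{\sqrt3}\big(2E(a)+H(b)\big)\ ,\qquad H(b)=\tfrac1{\sqrt3}\cosh(b\theta)\,\varsigma+\sinh(b\theta)\,\be\ .
\]
Put $Y(a,b)=E(a)+H(b)$. Then
\[
(\gamma,\gamma')=\tfrac13\big(4\cos\tfrac{\pi\Delta a}3-\cosh(\theta\Delta b)\big)\ ,\qquad
(\gamma,Y)=\tfrac1{\sqrt3}\big(2\cos\tfrac{\pi\Delta a}3-\cosh(\theta\Delta b)\big)\ .
\]
There are two limit rays missed by $Y$, spanned by $\varsigma\pm\sqrt3\,\be$.

\subsubsection*{The polyhedron}

Let $\Gamma$ be the set of the $\gamma(a,b)$, which we call \emph{faces}. In both cases $\gamma(0,0)=-\beta$, and $\gamma(a,b)$ has $l\equiv-(-1)^a\bmod N$. Every face has negative product with the limit rays. Distinct faces have negative product, except that $\gamma(a,b)$ is orthogonal to its four \emph{neighbours} $\gamma(a\pm1,b\pm1)$.

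For neighbours $\gamma,\mu$ the sum $\alpha=\gamma+\mu$ is a mirror, which we call an \emph{edge}. Define
\[
C=\{x:(x,\gamma)\le0\text{ for all faces }\gamma\}\ \subset\ \cP=\{x:(x,\alpha)\le0\text{ for all edges }\alpha\}\ .
\]
Distinct edges have non-positive integer products. So $\cP$ is a fundamental chamber for the group $W$ generated by their reflections.

We shall use two parity rules for integral vectors. A null vector has $j,m$ even, so its product with any integral vector is even. The product of a vector of norm one with a vector of norm two is odd.

Fix a face $\gamma$ with neighbours $\mu_1,\dots,\mu_4$ in cyclic order. Then $(\mu_i,\mu_{i+1})=-1$ and $(\mu_i,\mu_{i+2})=-3$. Hence the $\mu_i$ span $\gamma^\perp$, and $\mu_1+\mu_3=\mu_2+\mu_4$. The cone
\[
Q_\gamma=\{x\in\gamma^\perp:(x,\mu_i)\le0\text{ for all }i\}
\]
is spanned by the four null vectors $\mu_i+\mu_{i+1}\in C$. These lie on rays $Y(a,b)$ with $a+b$ odd, which we call \emph{vertices}. The \emph{apex}
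\[
\delta_\gamma=2\gamma+\mu_1+\mu_3\in V^+
\]
is null and orthogonal to the four edges $\gamma+\mu_i$, and $(\delta_\gamma,\gamma)=2$. Any other face $\xi$ has $(\mu_1+\mu_3,\xi)<0$, since it cannot be orthogonal to all the $\mu_i$. By parity, $(\delta_\gamma,\xi)\le-2$.

If $x\in\cP$ and $(x,\gamma)=2\kappa\ge0$, then
\begin{equation}\label{pyr}
x=x'+\kappa\,\delta_\gamma\ ,\qquad(x',\mu_i)=(x,\gamma+\mu_i)\ ,\qquad x'\in Q_\gamma\ .
\end{equation}
Only finitely many of the planes $\xi^\perp$ pass near a given timelike point. Taking $\gamma=-\beta$, we see that $x_0=(1,2,2)+\epsilon\beta$ is interior to $C$ for small $\epsilon>0$. From now on the height is $h=-(\,\cdot\,,x_0)$, and positive means $h>0$.

We need three geometric facts.
\begin{enumerate}
\item[(G1)] $\cP\subset V^+$. Its null rays are vertices, apexes or limit rays, and the limit rays are strictly dominant.
\item[(G2)] If $x$ is strictly dominant and $\gamma\ne\xi$ are faces, then $(x,\gamma+\xi)<0$.
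\item[(G3)] No mirror or polar vector takes both signs on $C$. For an edge $\alpha=\gamma+\mu$, the reflection $s_\alpha$ permutes the positive vectors in the support of $c$ other than $\gamma,\mu,\alpha$.
\end{enumerate}

For (G1), the rhombi $|\Delta a|+|\Delta b|\le1$ centred at the faces tile the $(a,b)$-plane. On each of them $(\gamma,Y)$ is strictly concave and vanishes at the corners, so it is positive elsewhere. Thus the null rays of $C\cap V^+$ are the vertices and the limit rays, which form a countable set. If $C$ had a point outside $V^+$, the segments joining it to a neighbourhood of $x_0$ would meet uncountably many null rays. Hence $C\subset V^+$, and \eqref{pyr} gives the rest.

For (G2) we may assume $(x,\gamma)\ge0$. In \eqref{pyr}, $x'$ is then interior to $Q_\gamma$, so $(x',\gamma+\xi)<0$. Also $(\delta_\gamma,\gamma+\xi)\le0$.

For (G3), let $\xi$ be a mirror or a polar vector that takes both signs on $C$. The timelike boundary points of $C$ lie in the cones $Q_\gamma$, and the limit rays are limits of vertices. So $C$ is the closed convex hull of its vertices, and $\xi$ takes both signs on them.

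Consecutive vertices $\mu_1+\mu_2$ and $\mu_2+\mu_3$ of a face $\gamma$ have product $-4$. If $\xi$ had opposite signs on them, its projection to their span would have norm at least $2$, by parity. Then $\xi$ would have norm two and be orthogonal to $\gamma$, which parity forbids. Since the vertices are connected by such steps, $\xi$ vanishes on some vertex. Let $\delta$ be the primitive integral vector on it.

Four faces meet at $\delta$, in two opposite pairs: $\gamma,\gamma'$ with $l\equiv-1$ and $\mu,\mu'$ with $l\equiv1$. Write $\gamma+\gamma'=A\delta$ and $\mu+\mu'=B\delta$. Each of these sums has product $-4$ with an integral null vector, so $A,B\in\{1,2\}$. Moreover $A\,l(\delta)\equiv-2$ and $B\,l(\delta)\equiv2$ modulo $N$. For $N=3$ this gives $\{A,B\}=\{1,2\}$, and for $N=4$ it gives $A=B$. In either case $l(\delta)$ has order $A+B$ modulo $N$. Put
\begin{equation}\label{D}
D=\gamma+\gamma'+\mu+\mu'=(A+B)\delta\ .
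\end{equation}
The integral vectors orthogonal to $\delta$ form the lattice $\BZ\gamma+\BZ\mu+\BZ\delta$. The congruence on $l$ shows that $\pm\xi$ equals one of
\[
\gamma\ ,\quad\gamma'\ ,\quad\mu\ ,\quad\mu'\ ,\quad\gamma+\mu\ ,\quad\gamma+\mu'
\]
plus an integer multiple of $D$. Every such vector is a combination of the four faces with coefficients of one sign. So $\xi$ has constant sign on $C$, a contradiction.

Now let $\xi$ be a positive spacelike vector in the support of $c$ with $s_\alpha\xi$ negative. Then $\xi$ vanishes on the two vertices common to $\gamma$ and $\mu$, since $s_\alpha$ fixes them. Hence $\xi$ lies in the span of $\gamma$ and $\mu$. As $\gamma-\mu$ is not a mirror, $\xi$ is $\gamma$, $\mu$ or $\alpha$. The positive vectors that are not spacelike lie in $V^+$, which $s_\alpha$ preserves. This proves (G3).

\subsection{The algebras for $N=3,4$}

Define
\begin{equation}\label{Omega}
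\Omega=\prod_{\lambda\in\Lambda,\ h(\lambda)>0}(1-e^\lambda)^{c(\lambda)}=\sum_\lambda f(\lambda)e^\lambda\ .
\end{equation}
The point $x_0$ lies just across the edge $\beta^\perp$ of the Farey triangle used in \eqref{psi}. So at $y'=1$ the two products differ only in having $-\beta$ in place of $\beta$. Since $(1-e^{-\beta})^{-1}=-e^\beta(1-e^\beta)^{-1}$, we obtain $\Omega|_{y'=1}=-\wt\Psi$, expanded on the other side of that pole.

For a polar vector $\xi$, let $\ell=\pm1$ be its value of $l\bmod N$, and put
\[
\hat\xi=\xi+\ell\,\bt\ ,\qquad\varepsilon(\xi)=(-1)^j\ell\ .
\]
Neighbours have opposite $\ell$ and, being orthogonal, opposite parity of $j$. Hence $\varepsilon=1$ on $\Gamma$. The reflection in a mirror preserves $\ell$ and reverses $\varepsilon$.

Let $\mathfrak h$ be the complexification of $V\oplus\BR\bt$. The algebra $\wt{\mathfrak g}_N$ has the following simple roots:
\begin{enumerate}
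\item[I.] the odd isotropic roots $\hat\gamma$, for $\gamma\in\Gamma$;
\item[II.] the odd roots $nD$, $n\ge1$, at every vertex, with $D$ as in \eqref{D};
\item[III.] the roots $\lambda+T\bt$ with weight $f(\lambda)$, for strictly dominant $\lambda\in\Lambda$.
\end{enumerate}
They have positive height, with finitely many below any bound. We claim that
\begin{equation}\label{id34}
\boxed{\begin{gathered}
R=1+\sum_{\substack{\xi\ \text{polar}\\ h(\xi)>0}}\varepsilon(\xi)\frac{e^{\hat\xi}}{1-e^{\hat\xi}}+\sum_\lambda f(\lambda)\sum_{w\in W}\det(w)\,e^{w\lambda+T\bt}\ ,\\
R\,\big|_{e^{\bt}=1}=\Omega\ ,\qquad R\,\big|_{e^{\bt}=y'=1}=-\wt\Psi\ ,
\end{gathered}}
\end{equation}
where $\lambda$ runs over strictly dominant vectors. Let $S$ denote the right-hand side of the first line.

\subsubsection*{Behaviour under an edge reflection}

Let $\alpha=\gamma+\mu$ be an edge. Then $(\hat\gamma,\hat\mu)=1$ and $\alpha=\hat\gamma+\hat\mu$. So $\alpha$ becomes an even simple root after the odd reflection in $\hat\gamma$, and $(-\hat\gamma,\alpha)=-1$.

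Any simple root $\eta\ne\hat\gamma,\hat\mu$ has integer product with $\alpha$. Either $(\eta,\alpha)\le-1$, or $\eta$ is orthogonal to both $\alpha$ and $\hat\gamma$. For type I this follows from parity, for type II from $D\in C$, and for type III from strict dominance. Since the odd reflection raises $(\eta,\alpha)$ by at most one, (B) applies to $\alpha$ afterwards. As $s_\alpha\hat\gamma=-\hat\mu$, the reflection permutes the positive roots other than $\hat\gamma,\hat\mu,\alpha$. Thus
\begin{equation}\label{factor}
R=\frac{1-e^\alpha}{(1-e^{\hat\gamma})(1-e^{\hat\mu})}\,R'=\Big(\frac1{1-e^{\hat\gamma}}+\frac{e^{\hat\mu}}{1-e^{\hat\mu}}\Big)R'\ ,\qquad s_\alpha R'=R'\ .
\end{equation}
The function $h'=h(\mu)\,h+h(\gamma)\,h\circ s_\alpha$ vanishes on $\gamma$ and is at least $h(\mu)\,h$ on the roots in $R'$. Hence we may set $e^{\hat\gamma}=1$ in $R'$, and likewise $e^{\hat\mu}=1$. It follows that
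\begin{equation}\label{jump}
R+s_\alpha R=\Sigma_\alpha R'\ ,\qquad\Sigma_\alpha=\sum_{n\in\BZ}\big(e^{n\hat\gamma}+e^{n\hat\mu}\big)\ .
\end{equation}
By (P1), (P2) and (G3), the same equations hold for $\Omega$ with the hats removed. By (G3) we also have $S+s_\alpha S=\Sigma_\alpha$.

\subsubsection*{The specialization}

The function $h'$ is constant on $\gamma$-strings. It is positive on the vectors in $\Omega'$ and negative on their opposites. The rest of the support of $c$ consists of $0,\pm\gamma$ and the pairs $\pm\{\mu,\alpha\}$, whose exponents cancel. So (P3) gives $\Omega'=1$ at $e^\gamma=1$, and likewise at $e^\mu=1$. Therefore $\Omega+s_\alpha\Omega=\Sigma_\alpha|_{e^{\bt}=1}$.

The series $\Omega-S|_{e^{\bt}=1}$ is thus anti-invariant under $W$, so its lowest terms are strictly dominant. By (G1) the polar terms of $S$ are not dominant. Hence the difference has no strictly dominant terms, and it vanishes.

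\subsubsection*{The denominator identity}

By \eqref{factor} and the equation for $S$, the series
\[
X=(1-e^{\hat\gamma})(1-e^{\hat\mu})(R-S)
\]
satisfies $s_\alpha X=-e^{-\alpha}X$. An exponent $\nu$ of lowest height in $R-S$ is also lowest in $X$. The exponent $\nu+(1-(\nu,\alpha))\alpha$ occurs in $X$ with the opposite coefficient. As $(\nu,\alpha)$ is an integer, this forces $(\nu,\alpha)\le0$. So it suffices to show that the dominant terms of $R$ are those of $S$, namely $1$ and $f(\lambda)e^{\lambda+T\bt}$.

Let $\nu$ be a dominant exponent of $R$. Suppose it contains $n$ roots of type III, and that the other roots in it have total $\bt$-component $d$. Roots of types I and II are isotropic, so (A) gives $n^2=n$ and $nd=0$.

If $n=1$, then $\nu=\lambda+\nu_0+T\bt$. Since $d=0$, the vector $\nu_0$ is a sum of vectors $\gamma+\xi$ with $\gamma\ne\xi$ faces. Condition (A) reads $(\nu_0,2\lambda+\nu_0)=0$, and $2\lambda+\nu_0$ is strictly dominant. By (G2) the sum is empty, and the coefficient is $f(\lambda)$.

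If $n=0$, the degree of $\nu$ has norm $d^2$ by (A). Then (G1) gives $d=0$ and $\nu^2=0$. Suppose $\nu\ne0$. By (G2) it is not strictly dominant, so it lies on an apex or a vertex. Choose an edge $\alpha=\gamma+\mu$ of that apex, or through that vertex, so that $s_\alpha\nu=\nu$. By \eqref{jump}, twice the coefficient of $e^\nu$ in $R$ is the sum of its coefficients in $R'|_{e^{\hat\gamma}=1}$ and $R'|_{e^{\hat\mu}=1}$. By (D), these two series involve only strings orthogonal to $\hat\gamma$ and $\hat\mu$ respectively. An apex is orthogonal to neither, so its coefficient is zero.

At a vertex $\delta$, all simple roots have non-positive product with $\delta$, and only those orthogonal to $\delta$ contribute. These are the roots $nD$ and the four faces at $\delta$. The latter have Gram matrix
\[
\begin{pmatrix}0&-2&1&1\\-2&0&1&1\\1&1&0&-2\\1&1&-2&0\end{pmatrix}\ ,
\]
which is that of $D(2,1;1)^{(1)}=osp(4|2)^{(1)}$, with null root $D$ \cite{vdL}. The only roots of $osp(4|2)$ orthogonal to $\hat\gamma$ are $\pm\hat\gamma$. So the surviving strings are $nD+\BZ\hat\gamma$. Each contains three Cartan directions, the two odd roots $nD\pm\hat\gamma$, and one odd root of type II. Its total superdimension is $3-2-1=0$. The same holds for $\hat\mu$, so the coefficient is again zero. This proves \eqref{id34}.

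\subsubsection*{Roots and walls}

A root of spacelike degree has no dominant conjugate, by (G1). It must therefore change sign under $W$, so it is conjugate to $\pm\alpha$ for an edge $\alpha$ or to $\pm\hat\gamma$ for a face $\gamma$. There are no cancellations between these two kinds, since their degrees have different norms. Comparing with (P2), we find that \emph{the roots of spacelike degree are exactly the mirrors, which are even, and the $\hat\xi$ with $\xi$ polar, which are odd; all have multiplicity one.}

In particular $W$ contains $s_{\alpha+\be}s_{\alpha-\be}$ for every wall vector $\alpha$. A mirror with $|m|\ge3$ has timelike projection to $V_0$, so its plane misses the physical hyperbolic plane. The Weyl chambers therefore cut that plane exactly into the chambers of marginal stability. Up to $W$, crossing the pole of a polar vector is the odd reflection in a simple root $\hat\gamma$.

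The first roots of type III can be given in closed form. Let $\Theta(v)=\prod_{n\ge0}(1-q^{Nn}v)(1-q^{Nn+N}v^{-1})$. At order $p^{1/N}$, the factors $\Theta(qy^{\pm1})\Theta(qy'^{\pm1})$ from \eqref{chi} cancel the poles of the $p^0$ term of \eqref{Omega}. The triple product identity then gives
\[
\sum_{l\ge1}f(\tfrac1N,l,1,0)\,q^l=n_{1,0}\,\frac{q\,\Theta(q^2)}{\Theta(q)^4}=\begin{cases}9q+27q^2+81q^3+\cdots\ ,&N=3\ ,\\4q+16q^2+32q^3+\cdots\ ,&N=4\ .\end{cases}
\]
For example, at $N=3$ the product has exponent $c(\frac13,3,1,0)=-171$. In the algebra this degree carries $81$ odd simple roots, together with $2\cdot27+4\cdot9$ odd commutators built on the two lower simple roots.

\subsection{Twisted dyons}

The form $\Psi$ has no poles in its product expansion, and for it the same refinement gives an ordinary BKM superalgebra. For $\lambda\in\BZ^4$, let $c_r(\lambda)$ be the coefficient of $q^{kl}y^jy'^m$ in $\frac1N\sum_s\phi_{r,s}$. Put
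\[
G=e^{\rho_0}\prod_{r=0}^{N-1}\ \prod_{(\lambda,\rho_0)<0}(1-\omega^re^\lambda)^{c_r(\lambda)}\ .
\]
At $y'=1$ this is the product formula for $\Psi$ (see \cite[eq.~(4.15)]{DJS1} for $N=2$). Its coefficients are integers because $c_r=c_{-r}$. As in (P1) and (P2), each $c_r$ is invariant under reflections in integral vectors of norm two. These are the only spacelike vectors that occur, and each contributes one factor $1-e^\lambda$.

The six vectors $\alpha_1\pm\be$, $\alpha_2\pm\be$, $\beta\pm\be$ have product $-1$ with $\rho_0$, which is the smallest possible in absolute value. Their mutual products are $0$ or $-2$. They bound the cone spanned by $\alpha_1+\alpha_2$, $\alpha_1+\beta$, $\alpha_2+\beta$ and $\rho_0\pm\be$, which lies in $V^+$. By Vinberg's algorithm \cite{Vin} they are the simple roots of the reflection group, and $G$ is anti-invariant under it.

The construction of \cite{GN} applies to any such series with integer coefficients and leading term $e^{\rho_0}$. It reads the imaginary simple roots from the dominant terms. Thus $G$ is the superdenominator of a single BKM superalgebra of rank four with six real simple roots. For $N=3,4$ this replaces the product of algebras anticipated in \cite{GJK}.

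\section{Conclusion}

We have shown that no BKM superalgebra compatible with wall-crossing describes the dyons of the type II orbifolds with $N=2,3,4$, and we have constructed contragredient superalgebras that do. Their simple roots are given by the faces of a hyperbolic polygon or polyhedron, by its cusps, and by Fourier coefficients of an explicit product. The poles that obstructed the earlier approach are their odd reflections.

The algebras are defined by generators and relations, and we do not claim that they are unique. In particular, the parameter $T$ is not fixed by the dyon spectrum. It would be interesting to realize them on BPS states. The $\BZ_6$-orbifold and the non-geometric orbifolds of \cite{Volpato} are not treated here. For $N\ge5$ the twisted sectors can contribute further spacelike exponents \cite{DJS2}, and these would require additional roots.

\end{document}
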